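\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Whittaker Functions and Lines in the Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brubaker, Bump and Licata showed that the Iwahori Whittaker functions of a
split $p$-adic group satisfy a recursion in Demazure operators, with
correction terms dictated by the fibers of partial Bott-Samelson maps. We give
a short proof. An integral over one root subgroup shows that the Whittaker
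integral turns summation over lines in the finite flag variety into a deformed
Demazure operator. Both halves of the theorem then follow from the way a line
meets two Bruhat cells. The proof uses no intertwining operators, no
uniqueness of Whittaker models, no analytic continuation and no structure
theory of the Iwahori Hecke algebra.
\end{abstract}

\medbreak\noindent
Formulas for special functions on a $p$-adic group often mirror the geometry
of the flag variety of its Langlands dual. Brubaker, Bump and
Licata~\cite{BBL} found a precise instance of this, relating Iwahori Whittaker
functions to Schubert varieties and their Bott-Samelson resolutions. In this
paper we prove their theorem directly from the integral that defines these
functions. We start by recalling the statement.

Let $G$ be a split semisimple Chevalley group with Borel subgroup $B=TN$, Weyl
group $W$ and long element $w_0$. Let $F$ be a nonarchimedean local field with
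residue field $\mathbb{F}_q$, let $J\subset G(F)$ be the Iwahori subgroup, and
let $\delta$ be the modular character of $B(F)$. The cocharacter lattice
$\Lambda$ of $T$ is the weight lattice of the dual torus
$\hat T\subset\hat G$. Put $a_\mu=\mu(\varpi)$ for $\mu\in\Lambda$, where
$\varpi$ is a uniformizer. Each $\z\in\hat T(\mathbb{C})$ gives an unramified
character $\tau_{\z}$ of $T(F)$, with $\tau_{\z}(a_\mu)=\z^\mu$. Throughout,
we take $\tau=\tau_{\z^{-1}}$.

The $J$-fixed vectors of the principal series induced from $\tau$ have a basis
$\Phi_w$, $w\in W$. Here $\Phi_w$ is supported on $B(F)wJ$, and
$\Phi_w(bwj)=\delta^{1/2}\tau(b)$. The Whittaker function of a vector $\Phi$
is
\begin{equation}\label{jacquet}
\cW\Phi(g)=\int_{N(F)}\Phi(w_0ng)\,\psi(n)\,dn,
\end{equation}
where $\psi$ is an unramified nondegenerate character. Fix a dominant weight
$\lambda$, and let $v$ be an indeterminate. Write
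$\mathcal{O}(\hat T)=\mathbb{C}[\Lambda]$ for the ring of Laurent polynomials
in $\z$. We denote by $\bY_w=\bY_w(\z,\lambda,v)$ the element of
$\mathbb{C}[v]\otimes\mathcal{O}(\hat T)$ such that, for every $F$,
\begin{equation}\label{ydef}
\cW\Phi_{ww_0}(a)=\delta^{1/2}(a)\,\bY_w(\z,\lambda,q^{-1}),
\qquad a=a_{-w_0\lambda}.
\end{equation}
There is at most one such element, since $q$ takes infinitely many values. Its
existence will be proved along the way. The sum
$\bX_w=\sum_{u\leqslant w}\bY_u$ corresponds in the same manner to the vector
$\sum_{u\geqslant ww_0}\Phi_u$.

Let $\alpha$ be a simple root of $\hat G$ and $s$ its reflection. With
${}^sh(\z)=h(s\z)$, define operators on
$\mathbb{C}[v]\otimes\mathcal{O}(\hat T)$ by
\[
\partial_s h=\frac{h-\z^{-\alpha}\,{}^sh}{1-\z^{-\alpha}},\qquad
\fD_s=(1-v\z^{-\alpha})\partial_s,\qquad \fT_s=\fD_s-1 .
\]
If $sw>w$, put $\bZ_{s,w}=\fD_s\bX_w$.

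These polynomials are named after varieties. In the complex flag variety
$X=\hat G/\hat B$, let $Y_w=\hat Bw\hat B/\hat B$ be the Schubert cell and
$X_w=\bigcup_{u\leqslant w}Y_u$ its closure. For $sw>w$, the \emph{partial
Bott-Samelson variety} is $Z_{s,w}=\hat P\times^{\hat B}X_w$, where
$\hat P=\hat B\cup\hat Bs\hat B$. It maps to $X$ by $\pi[p,x]=px$, with image
$X_{sw}$. For $S\subset X$, the notation $S=\sum_u c(u)X_u$ stands for the
corresponding identity of characteristic functions. The main theorem of
\cite{BBL}, Theorem~1 there, is as follows.

\begin{theorem}\label{main}
Let $s$ be a simple reflection and suppose that $sw>w$. Every fiber of
$\pi:Z_{s,w}\to X_{sw}$ is a point or a $\mathbb{P}^1$. Let $S$ be the set
over which it is a $\mathbb{P}^1$. There are integers $c(u)$, $u\in W$, which
vanish unless both $u<w$ and $su<w$, such that
\[
\bX_{sw}=\bZ_{s,w}-v\sum_u c(u)\bX_u
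\qquad\text{and}\qquad
S=\sum_u c(u)X_u .
\]
\end{theorem}

We also obtain the closed formula that is Theorem~3 of \cite{BBL}.

\begin{theorem}\label{hecke}
The $\fT_s$ satisfy the braid relations and the quadratic relations
$\fT_s^2=(v-1)\fT_s+v$. If $\fT_w$ denotes their product along a reduced word
for $w$, then
\[
\bY_w=\fT_w\z^\lambda,\qquad \bX_w=\sum_{u\leqslant w}\fT_u\z^\lambda .
\]
\end{theorem}

The proof in \cite{BBL} has two substantial inputs. One is Casselman's formula
for intertwining operators on Iwahori fixed vectors \cite[Theorem~3.4]{Cas}.
The other is the functional equation of Casselman and Shalika
\cite[Proposition~4.3]{CS}, which depends on the uniqueness and analytic
continuation of the Whittaker functional. The fibers of $\pi$ are found
separately, by computing Euler characteristics. The same $p$-adic method is
followed in \cite{BBF,BBBG} and, for quasi-split groups, in \cite{FFG}.

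The closest earlier work is that of Patnaik~\cite{Pat}, who gave two proofs of
the recursion for the $\bY_w$ that avoid uniqueness. One uses intertwining and
averaging operators. The other, in his Appendix~A, rests on an integral
formula of Harish-Chandra type that links unipotent and compact groups. (Our
description of it follows his summary in Sections~1 and~2 of that paper.)
Patnaik and Pusk\'as~\cite{PP} adapted the first proof to metaplectic groups.
In another direction, Chan and Savin~\cite{ChS} and Luo~\cite{Luo} identified
the Iwahori component of the Gelfand-Graev representation as a Hecke module,
from which the operators $\fT_s$ emerge through Bernstein's presentation.
Mihalcea and Su~\cite{MS} interpreted the polynomials $\fT_w\z^\lambda$ by
motivic Chern classes.

Our argument needs none of these tools. A function $f$ on the finite flag
variety $B(\mathbb{F}_q)\backslash G(\mathbb{F}_q)$ determines a vector in the
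principal series, and hence a Whittaker function $\cW_f$. Let $E_sf$ be
$q^{-1}$ times the sum of $f$ over the line of type $s$ through a given point.
We show that
\[
\fD_s\cW_f=\cW_{E_sf}\qquad(v=q^{-1}).
\]
The identity already holds after integrating over a single root subgroup,
whatever the values of the other variables. In that integral, the part outside
the unit disc is $\fT_s$ applied to a monomial, and the identity reduces to
the quadratic relation. Since the fibers of $\pi$ are also subsets of lines of
type $s$, the same combinatorics appears on both sides of Theorem~\ref{main}.

Several ingredients are classical. Splitting off one root subgroup from
(\ref{jacquet}) goes back to Jacquet~\cite{Jac}, and direct evaluations of the
$SL_2$ integral are standard; see for instance \cite{PP}. Treating $\z$ as a
formal variable is familiar from \cite{HKP,Pat}, and Lemma~\ref{line} is the
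count behind Iwahori's presentation of the finite Hecke algebra~\cite{Iw}. The
idea of deducing the braid relations from Whittaker functions is taken from
\cite{BBL}. Our contribution is the way these are combined in
Section~\ref{whit}. Apart from standard structure theory of Chevalley groups
and Schubert varieties, we assume only the convergence of (\ref{jacquet}),
which is needed to define the functions in the first place.

\section{Preliminaries}

Let $\fo$ be the ring of integers of $F$, $\fp$ its maximal ideal and
$K=G(\fo)$. Weyl group elements are represented in $K$. Haar measures on $F$
and on unipotent groups give the integral points volume one.

A simple root $\alpha$ of $\hat G$ is a coroot of $G$. It comes with a root
$\alpha^\vee$ of $G$ and a homomorphism $SL_2\to G$ over $\mathbb{Z}$ sending
$\operatorname{diag}(t,t^{-1})$ to $\alpha(t)$. We write $x_\alpha(t)$ and $s$
for the images of
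$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\[
a_\mu x_\alpha(t)a_\mu^{-1}=x_\alpha(\varpi^{\langle\mu,\alpha^\vee\rangle}t),
\qquad \delta^{1/2}(a_\alpha)=q^{-1}.
\]
Let $P=B\cup BsB$, and let $U_\alpha$ be its unipotent radical, so that
$N(F)=x_\alpha(F)\ltimes U_\alpha(F)$. The character $\psi$ is trivial on
$N(\fo)$, and each $t\mapsto\psi(x_\alpha(t))$ has conductor $\fo$; that is,
it is trivial on $\fo$ but not on $\fp^{-1}$.

Over any field, the \emph{line of type $s$} through $g$ is $B\backslash Pg$.
It is a projective line, whose points are $Bg$ and the $Bsx_\alpha(t)g$. We
will apply the next lemma to $G(\mathbb{F}_q)$ and to $\hat G(\mathbb{C})$.

\begin{lemma}\label{line}
Let $u<su$. A line of type $s$ that meets $BuB\cup BsuB$ has exactly one point
in $BuB$, and all its other points are in $BsuB$.
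\end{lemma}

\begin{proof}
Since $u<su$ we have $BsB\cdot BuB=BsuB$, so $BuB\cup BsuB=PuB$. The line is
therefore $B\backslash Pub$ for some $b\in B$. Now $Pub=Bub\cup BsBub$, where
$Bub\subset BuB$ and $BsBub\subset BsuB$.
\end{proof}

\begin{lemma}\label{dem}
(i) If $m=\langle\nu,\alpha^\vee\rangle\geqslant-1$, then
$\partial_s\z^\nu=\z^\nu\sum_{j=0}^m\z^{-j\alpha}$. In particular this is zero
when $m=-1$.

(ii) We have $\fD_s\fT_s=v\fD_s$.
\end{lemma}

\begin{proof}
Part (i) is the sum of a geometric series. For (ii), note that $\partial_s$ is
linear over the $s$-invariant functions and has $s$-invariant values, and that
$\partial_s1=1$ and $\partial_s\z^{-\alpha}=-1$. Hence
$\partial_s\fD_sh=\partial_s(1-v\z^{-\alpha})\cdot\partial_sh
=(1+v)\partial_sh$, and so $\fD_s^2=(1+v)\fD_s$.
\end{proof}

Let $f$ be a complex function on
$B(\mathbb{F}_q)\backslash G(\mathbb{F}_q)$, regarded as a function on $K$ by
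reduction modulo $\fp$. Using the Iwasawa decomposition, define
\[
\Phi_f(na_\mu k)=\delta^{1/2}(a_\mu)\,\z^{-\mu}f(k)
\qquad(n\in N(F),\ \mu\in\Lambda,\ k\in K),
\]
and put $\cW_f=\cW\Phi_f$. If $e_w$ is the characteristic function of the
Bruhat cell of $ww_0$, then $\Phi_{e_w}=\Phi_{ww_0}$.

The integral (\ref{jacquet}) converges absolutely on the domain
\[
\Omega=\{\z : |\z^\alpha|>1\text{ for all simple }\alpha\};
\]
see \cite[Section~3]{Cas}. Every value of $\Phi_f$ is a constant times a
monomial in $\z$. So if $[\z^\nu]$ denotes the coefficient of $\z^\nu$, each
$[\z^\nu]\Phi_f(w_0ng)$ is integrable in $n$, and $\cW_f(g)$ has the Laurent
expansion
\[
\cW_f(g)=\sum_{\nu\in\Lambda}\z^\nu
\int_{N(F)}[\z^\nu]\Phi_f(w_0ng)\,\psi(n)\,dn ,
\]
absolutely convergent on $\Omega$. Such expansions are unique, and we identify
$\cW_f(g)$ with this series. Outside $\Omega$, Whittaker functions are defined
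by analytic continuation. So it suffices to prove (\ref{ydef}) on $\Omega$.

\begin{proposition}\label{base}
If $a=a_{-w_0\lambda}$, then $\cW_{e_1}(a)=\delta^{1/2}(a)\z^\lambda$.
\end{proposition}

\begin{proof}
Let $N_-$ be the unipotent group opposite to $N$. The Iwahori factorization
$J=N_-(\fp)T(\fo)N(\fo)$ gives $B(F)w_0J=B(F)w_0N(\fo)$. As
$n\mapsto B(F)w_0n$ is injective on $N(F)$, the function
$n\mapsto\Phi_{w_0}(w_0n)$ is the characteristic function of $N(\fo)$. Replace
$n$ by $ana^{-1}$ in (\ref{jacquet}). Since $w_0aw_0^{-1}=a_{-\lambda}$ and
$\delta(a_{-\lambda})=\delta(a)^{-1}$, we get
\[
\cW_{e_1}(a)=\delta(a)\cdot\delta^{-1/2}(a)\z^\lambda
\int_{N(\fo)}\psi(ana^{-1})\,dn .
\]
The integrand is $1$ because $-w_0\lambda$ is dominant.
\end{proof}

\section{Whittaker functions}\label{whit}

In Lemma~\ref{rankone} and Proposition~\ref{key} we take $v=q^{-1}$. Define
\[
E_sf(k)=q^{-1}\Bigl(f(k)+\sum_{t\in\mathbb{F}_q}f(sx_\alpha(t)k)\Bigr).
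\]
This is $q^{-1}$ times the sum of $f$ over the line of type $s$ through $k$,
so it is constant on each such line.

\begin{lemma}\label{rankone}
Let $\psi_0$ be a character of $F$ of conductor $\fo$. For all $f$ and all
$g\in G(F)$, the integral
\[
I_f(g)=\int_F\Phi_f(sx_\alpha(t)g)\,\psi_0(t)\,dt\qquad(\z\in\Omega)
\]
is a Laurent polynomial in $\z$, and $\fD_sI_f(g)=I_{E_sf}(g)$.
\end{lemma}

\begin{proof}
Write $g=nx_\alpha(b)a_\mu k$ with $n\in U_\alpha(F)$, $b\in F$ and $k\in K$.
Put $\nu=-s\mu$ and
$m=\langle\mu,\alpha^\vee\rangle=\langle\nu,\alpha^\vee\rangle$. Since $P$
normalizes $U_\alpha$,
\[
sx_\alpha(t)g\in U_\alpha(F)\,a_{s\mu}\,
sx_\alpha\bigl(\varpi^{-m}(t+b)\bigr)k .
\]
Replacing $t$ by $\varpi^mt-b$ gives
\[
I_f(g)=C\z^\nu\int_F\Phi_f(sx_\alpha(t)k)\,\psi_0(\varpi^mt)\,dt ,
\]
where $C=q^{-m}\psi_0(-b)\delta^{1/2}(a_{s\mu})$ depends on neither $f$
nor~$\z$.

The part of the last integral over $\fo$ is the number
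\[
A(f)=\int_{\fo}f(sx_\alpha(t)k)\,\psi_0(\varpi^mt)\,dt .
\]
If $|t|=q^j$ with $j\geqslant1$, then in the factorization
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}
=\begin{pmatrix}t^{-1}&-1\\0&t\end{pmatrix}
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\]
the last matrix is the identity modulo $\fp$. Thus
$\Phi_f(sx_\alpha(t)k)=q^{-j}\z^{-j\alpha}f(k)$. The integral of
$\psi_0(\varpi^mt)$ over $\fp^{-j}$ is $q^j$ if $j\leqslant m$, and zero
otherwise. Summing over the shells $\fp^{-j}\setminus\fp^{1-j}$, we obtain
\begin{equation}\label{shells}
I_f(g)=C\z^\nu\biggl(A(f)+f(k)\Bigl(\sum_{j=1}^{m}\z^{-j\alpha}
-v\sum_{j=1}^{m+1}\z^{-j\alpha}\Bigr)\biggr).
\end{equation}

Suppose that $m\geqslant0$. By Lemma~\ref{dem}~(i), formula (\ref{shells})
says that
\begin{equation}\label{AT}
I_f(g)=C\bigl(A(f)+f(k)\,\fT_s\bigr)\z^\nu .
\end{equation}
Here $A(f)=q^{-1}\sum_{t\in\mathbb{F}_q}f(sx_\alpha(t)k)$, so
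$A(f)+vf(k)=E_sf(k)$. Lemma~\ref{dem}~(ii) now gives
\[
\fD_sI_f(g)=C\,E_sf(k)\,\fD_s\z^\nu .
\]
Since $E_sf$ is constant on the line through $k$, we have $A(E_sf)=E_sf(k)$.
So (\ref{AT}) gives the same value for $I_{E_sf}(g)$.

Suppose that $m<0$. The sums in (\ref{shells}) are empty, so
$I_f(g)=CA(f)\z^\nu$, and we claim that both sides of the identity vanish.
First, $A(E_sf)=0$, being a multiple of the integral of a nontrivial character
of $\fo$. Next, if $m=-1$ then $\fD_s\z^\nu=0$ by Lemma~\ref{dem}~(i).
Finally, if $m\leqslant-2$ then $A(f)=0$, because $f(sx_\alpha(t)k)$ depends
only on $t$ modulo $\fp$, while $\psi_0(\varpi^mt)$ is nontrivial on $\fp$.
\end{proof}

\begin{proposition}\label{key}
If $\cW_f(g)$ is a Laurent polynomial, then $\cW_{E_sf}(g)=\fD_s\cW_f(g)$.
\end{proposition}

\begin{proof}
Let $\beta$ be the simple root $-w_0\alpha$, and write $w_0=sw_1$. Then
$w_1\beta=\alpha$, so $w_1x_\beta(\epsilon t)=x_\alpha(t)w_1$ for some unit
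$\epsilon$. In (\ref{jacquet}) put $n=x_\beta(\epsilon t)n'$ with
$n'\in U_\beta(F)$, so that $w_0n=sx_\alpha(t)w_1n'$. Take
$\psi_0(t)=\psi(x_\beta(\epsilon t))$. By Fubini's theorem, for every $\nu$,
\begin{equation}\label{fubini}
[\z^\nu]\cW_f(g)=\int_{U_\beta(F)}[\z^\nu]I_f(w_1n'g)\,\psi(n')\,dn' ,
\end{equation}
and likewise for $E_sf$. With its denominator cleared, Lemma~\ref{rankone}
reads
\[
(1-\z^{-\alpha})\,I_{E_sf}
=(1-v\z^{-\alpha})\bigl(I_f-\z^{-\alpha}\,{}^sI_f\bigr).
\]
Each coefficient of this identity is a fixed linear relation among finitely
many coefficients of $I_f$ and $I_{E_sf}$. By (\ref{fubini}), the series
$\cW_f(g)$ and $\cW_{E_sf}(g)$ satisfy the same relations. Therefore
\[
(1-\z^{-\alpha})\,\cW_{E_sf}(g)=(1-\z^{-\alpha})\,\fD_s\cW_f(g).
\]
Both sides converge on $\Omega$, where $1-\z^{-\alpha}\neq0$, so we may cancel
this factor.
\end{proof}

\begin{proposition}\label{rec}
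The polynomials $\bY_w$ exist. We have $\bY_1=\z^\lambda$, and
$\bY_{sw}=\fT_s\bY_w$ whenever $sw>w$.
\end{proposition}

\begin{proof}
We use induction on the length, starting from Proposition~\ref{base}. Suppose
that $\bY_w$ exists and $sw>w$. Then $sww_0<ww_0$. By Lemma~\ref{line}, a line
meeting the cells of these two elements lies in their union and has $q$ points
in the cell of $ww_0$. Hence
\[
E_se_w=e_w+e_{sw}.
\]
Proposition~\ref{key} gives $\cW_{e_{sw}}(a)=\fT_s\cW_{e_w}(a)$ at
$v=q^{-1}$, for every $F$. So $\fT_s\bY_w$ has the property (\ref{ydef}) that
defines $\bY_{sw}$.
\end{proof}

\section{Fibers of Partial Bott-Samelson Varieties}

\begin{proposition}\label{fibers}
Assume that $sw>w$. Let $u<su$ and $y\in Y_u\cup Y_{su}$. The fiber of
$\pi:Z_{s,w}\to X$ over $y$ is $\mathbb{P}^1$ if $su\leqslant w$, a point if
$u\leqslant w$ but $su\not\leqslant w$, and empty if $u\not\leqslant w$. The
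image of $\pi$ is $X_{sw}$, and the set $S$ is closed.
\end{proposition}

\begin{proof}
The map $[p,x]\mapsto(p\hat B,px)$ embeds $Z_{s,w}$ in
$\hat P/\hat B\times X$ as a closed subvariety. It identifies the fiber over
$y=g\hat B$ with $\{p\hat B: p^{-1}y\in X_w\}$. Under
$p\hat B\mapsto\hat Bp^{-1}g$, this becomes the part of the line through $g$
that lies in $\bigcup_{t\leqslant w}\hat Bt\hat B$. So the first assertion is
Lemma~\ref{line}. It also follows that $S=\bigcap_{p\in\hat P}pX_w$, which is
closed.

The image of $\pi$ is the union of the cells $Y_t$ and $Y_{st}$ with
$t\leqslant w$, of which $Y_{sw}$ is the only one of maximal dimension. Since
$Z_{s,w}$ is projective and irreducible, the image is closed and irreducible.
It is therefore $X_{sw}$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{hecke}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H=\{t\in W: t\leqslant w,\ st\leqslant w\}$. Proposition~\ref{fibers}
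gives the assertion about the fibers, and shows that $S=\bigcup_{t\in H}Y_t$.

Partition $W$ into pairs $\{u,su\}$ with $u<su$. By Proposition~\ref{rec} and
Lemma~\ref{dem}~(ii),
\[
\fD_s\bY_u=\bY_u+\bY_{su},\qquad
\fD_s\bY_{su}=\fD_s\fT_s\bY_u=v(\bY_u+\bY_{su}).
\]
We compare the contribution of each pair to
$\bZ_{s,w}=\sum_{t\leqslant w}\fD_s\bY_t$ with the fiber of $\pi$ over its two
cells:
\[
\begin{array}{|l|c|c|}
\hline
 &\text{contribution}&\text{fiber}\\ \hline
su\leqslant w&(1+v)(\bY_u+\bY_{su})&\mathbb{P}^1\\ \hline
u\leqslant w,\ su\not\leqslant w&\bY_u+\bY_{su}&\text{point}\\ \hline
u\not\leqslant w&0&\text{empty}\\ \hline
\end{array}
\]
The first two rows account for the cells of $X_{sw}$, and the first row for
those of $S$. Hence
\begin{equation}\label{almost}
\bZ_{s,w}=\bX_{sw}+v\sum_{t\in H}\bY_t .
\end{equation}

Define integers $c(t)$ by descending induction on the Bruhat order, requiring
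$\sum_{u\geqslant t}c(u)$ to be $1$ for $t\in H$ and $0$ otherwise. Then
\[
\sum_uc(u)\bX_u=\sum_{t\in H}\bY_t,\qquad
\sum_uc(u)X_u=\bigcup_{t\in H}Y_t=S .
\]
Together with (\ref{almost}), these are the two identities. Since $S$ is
closed, $t\notin H$ implies $u\notin H$ for all $u\geqslant t$. So descending
induction shows that $c$ vanishes outside $H$. Finally, neither $w$ nor $sw$
lies in $H$, so each $u\in H$ satisfies $u<w$ and $su<w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
The quadratic relation is Lemma~\ref{dem}~(ii). By Proposition~\ref{rec},
applying the $\fT_s$ to $\z^\lambda$ along any reduced word for $w$ produces
$\bY_w$. It remains to check the braid relations. The two sides of a braid
relation correspond to reduced words for the same element, so their difference
annihilates $\z^\lambda$ for every dominant $\lambda$. This difference has the
form $\sum_w h_w\cdot w$, where the $h_w$ are rational functions of $\z$ and
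$v$. The maps $\lambda\mapsto\z^{w\lambda}$ are distinct characters of the
monoid of dominant weights, with values in the field of these rational
functions. By Dedekind's lemma they are linearly independent, so every $h_w$
is zero.
\end{proof}

\section{Complements}

The two specializations in \cite{BBL} follow at once. At $v=0$,
Theorem~\ref{main} becomes $\bX_{sw}=\partial_s\bX_w$, so $\bX_w$ is the
Demazure character $\partial_w\z^\lambda$. At $v=1$ we have
$\fT_s\z^{\mu-\rho}=-\z^{s\mu-\rho}$ for $\mu\in\rho+\Lambda$, where $\rho$ is
the Weyl vector of $\hat G$. So Theorem~\ref{hecke} gives
\[
\bX_w(\z,\lambda,1)=\sum_{u\leqslant w}(-1)^{l(u)}\z^{u(\lambda+\rho)-\rho}.
\]

The action also extends to the affine Hecke algebra, as in \cite{Lus,BBL}.
Indeed, $\fT_s$ is the sum of $(v-1)/(1-\z^\alpha)$ and a rational multiple of
the operator $s$. Hence for multiplication by any $h\in\mathcal{O}(\hat T)$,
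\[
\fT_s\,h-{}^sh\,\fT_s=\frac{v-1}{1-\z^{\alpha}}\,(h-{}^sh).
\]
This is Bernstein's relation, with the generator indexed by $\mu\in\Lambda$
acting as multiplication by $\z^{-\mu}$.

Finally, the recursion holds on the whole group, as is known from
\cite{BBL,BBBG}.

\begin{proposition}
For all $g\in G(F)$ and $w\in W$, the function $\cW_{e_w}(g)$ is a Laurent
polynomial. If $sw>w$, then $\cW_{e_{sw}}(g)=\fT_s\cW_{e_w}(g)$ with
$v=q^{-1}$.
\end{proposition}

\begin{proof}
Every double coset in $N(F)\backslash G(F)/J$ contains an element $a_\mu u$
with $u\in W$, so we may assume that $g=a_\mu u$. Use the Iwahori
factorization of $uJu^{-1}$ as in Proposition~\ref{base}. It shows that
$n\mapsto\Phi_{w_0u}(w_0nu)$ is the characteristic function of
$N(F)\cap uJu^{-1}$, and hence that $\cW\Phi_{w_0u}(g)$ is a constant times
$\z^{-w_0\mu}$. Thus the first assertion holds for one $w$. By
Lemma~\ref{line}, $E_se_w$ is $e_w+e_{sw}$ if $sw>w$, and
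$q^{-1}(e_w+e_{sw})$ if $sw<w$. In either case Proposition~\ref{key} carries
the first assertion from $w$ to $sw$, and in the former case it gives the
recursion.
\end{proof}

\end{document}
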